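\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}

\newcommand{\R}{\mathbb{R}} \newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}} \newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}} \newcommand{\Prim}{\mathcal{P}}
\newcommand{\norm}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\flow}{T^t_{(\alpha,\varphi)}}

\begin{document}

\begin{abstract}
  We characterize the roof functions in $H^1(\T)$ whose special flow
  over every irrational rotation is weak mixing or $L^2$ conjugate to
  a suspension, and we determine the eigenvalues of all special flows
  over irrational rotations with roof in $H^1(\T)$. We also prove the
  dichotomy for roofs with Fourier coefficients $o(1/m)$ under a
  single condition on their decay. Neither the bound $o(1/m)$ nor the
  boundedness of the constant in this condition can be relaxed.
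\end{abstract}

\title[The Range of a Spectral Dichotomy]{The Exact Range of the Weak
  Mixing Dichotomy for Special Flows over Rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The spectral study of time changes of linear flows on $\T^2$ goes back
to Kolmogorov \cite{Kol}. Such a flow is a special flow $\flow$ over a
circle rotation $R_\alpha$, under a positive function
\[
  \varphi(x)=\sum_{m\in\Z}c_m e(mx),\qquad e(x)=e^{2\pi i x}.
\]
Kolmogorov saw that an analytic roof over a Diophantine rotation gives
a linear flow again. Shklover \cite{Shk} showed that an analytic roof
which is not a trigonometric polynomial gives a weak mixing flow over
a suitable rotation.

Other behavior occurs when both $\alpha$ and $\varphi$ are chosen with
care. Fayad, Katok and Windsor \cite{FKW} obtained mixed spectrum with
analytic roofs, and Voln\'y \cite{Vol} constructed analytic
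coboundaries with nonintegrable transfer functions. Guenais and
Parreau \cite{GP} characterized the eigenvalues for step functions
with two jumps, and deduced that analytic roofs can produce many
exotic groups of eigenvalues.

Katok and Robinson \cite{Kat} gave a criterion for weak mixing in
terms of the $c_m$, and raised the possibility that regular decay of
these coefficients rules out mixed spectrum. To our knowledge the best
result of this kind that is valid for all angles is due to Fayad and
Windsor \cite{FW}.

\begin{thm*}[Fayad--Windsor]
  Let $\varphi$ be positive and $C^3$. Assume that
  \begin{itemize}
  \item[{\rm[H1]}] $\sum_{l\ge2}|c_{lm}|^2\le C_m|c_m|^2$, where
    $\sum C_m<\infty$,
  \item[{\rm[H2]}] $\sum_{l\ge2}|c_{lm}|<K_1|c_m|$ for large $m$,
    where $K_1<1/4$,
  \item[{\rm[H3]}] $\sum_{l\ge2}|lc_{lm}|<K_2|c_m|$ for large $m$.
  \end{itemize}
  Then, for each irrational $\alpha$, the flow $\flow$ is weak mixing
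  or $L^2$ conjugate to a suspension flow.
\end{thm*}

Hypothesis [H1] excludes every power law $|c_m|\asymp|m|^{-s}$, and
Fayad and Windsor expected their class to admit a considerable
enlargement. We show that [H2] and [H3] can be dropped, that $C_m$
need only be bounded, and that $C^3$ can be replaced by $c_m=o(1/m)$.
The last two conditions are optimal. We then remove all hypotheses on
the regularity of the decay. For every $\varphi$ with $\varphi'\in
L^2$ we compute the eigenvalues of $\flow$, and we obtain a necessary
and sufficient condition for the dichotomy.

Like \cite{Kat} and \cite{FW}, we prove weak mixing by examining
Birkhoff sums at times $N$ with $R_\alpha^N$ close to the identity. In
\cite{FW}, motivated by a theorem of Herman \cite{Her}, the roof is
reduced to a lacunary series and the central limit theorem of Salem
and Zygmund is applied. For the roofs considered here we use a fourth
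moment estimate in its place. Our eigenvalue criterion is an analogue,
for $H^1$ roofs, of the criterion in \cite{GP}. Its proof uses the
classical idea of comparing lacunary sums with sums of independent
variables.

\section{The Dichotomy and Its Range}

As in \cite{FW}, we say that $\flow$ is \emph{$L^2$ conjugate to a
suspension flow} if $\varphi(x)-c_0=\psi(x+\alpha)-\psi(x)$ for some
$\psi\in L^2$. We say that $\varphi$ \emph{satisfies the dichotomy} if
for every $\alpha\in\R\setminus\Q$ the flow $\flow$ is either weak
mixing or $L^2$ conjugate to a suspension flow.

\begin{thm}\label{thm:Regular}
  Let $\varphi:\T\to\R^+$ be integrable, with $c_m=o(1/|m|)$. Suppose
  that
  \begin{itemize}
  \item[{\rm[R]}] there are $K$ and $L$ such that, for all large $m$,
    \[
      \sum_{l>L}|c_{lm}|^2\le K\sum_{l=1}^{L}|c_{lm}|^2 .
    \]
  \end{itemize}
  Then $\varphi$ satisfies the dichotomy.
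\end{thm}

Every absolutely continuous function has $c_m=o(1/|m|)$. Each one of
[H1], [H2] and [H3] implies [R] with $L=1$.

Let $H^1$ be the space of functions with $\sum m^2|c_m|^2<\infty$. It
contains the Lipschitz functions. For $\varphi\in H^1$, $m\ge1$,
$t\in\R$ and $k\in\Z$, put
\[
  F_m(y)=\sum_{l\ne0}\frac{c_{lm}}{2\pi i l}\,e(ly),\qquad
  J_m(t,k)=\int_0^1e\bigl(tF_m(y)-ky\bigr)\,dy .
\]
Thus $F_m$ is the primitive, with mean zero, of
$\frac1m\sum_{j=0}^{m-1}\varphi\bigl(\frac{y+j}{m}\bigr)-c_0$.

\begin{thm}\label{thm:Exact}
  A positive function $\varphi\in H^1$ satisfies the dichotomy if and
  only if
  \begin{itemize}
  \item[{\rm[N]}] there are $\kappa>0$ and $m_0$ such that
    $|J_m(t,k)|\le1-\kappa$ whenever $m\ge m_0$, $k\in\Z$ and
    $\|tF_m\|_2\ge1$.
  \end{itemize}
\end{thm}

This rests on the following description of the point spectrum.

\begin{thm}\label{thm:Eigen}
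  Let $\varphi\in H^1$ be positive. Let $\alpha$ be irrational, with
  convergents $p_n/q_n$, and put $\theta_n=q_n\alpha-p_n$. A real
  number $\lambda$ is an eigenvalue of $\flow$ if and only if there
  are integers $k_n$ such that
  \begin{equation}\label{eq:Criterion}
    \sum_{n\ge1}\bigl(1-|J_{q_n}(\lambda/\theta_n,k_n)|\bigr)<\infty
    \quad\text{and}\quad
    \lambda c_0+\sum_{n\ge1}k_n\theta_n\in\Z+\Z\alpha .
  \end{equation}
  The first condition implies that $\sum|k_n\theta_n|<\infty$.
\end{thm}

Our last result shows that Theorem \ref{thm:Regular} is sharp.

\begin{thm}\label{thm:Sharp}\leavevmode
  \begin{enumerate}
  \item Let $C_m\to\infty$, however slowly. There is a positive real
    analytic $\varphi$, with $c_1\ge c_2\ge\dots>0$ and
    $\sum_{l\ge2}|c_{lm}|^2\le C_m|c_m|^2$ for large $m$, such that
    $\flow$ has mixed spectrum for some irrational $\alpha$.
  \item There is a positive $\varphi$ with $c_m=O(1/|m|)$ which
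    satisfies {\rm[R]} with $L=1$, but not the dichotomy.
  \item There is a positive $\varphi$, H\"older continuous of every
    exponent less than $1$, which satisfies {\rm[R]} with $L=1$, but
    not the dichotomy.
  \end{enumerate}
\end{thm}

\subsection{Examples}
The first example below never satisfies [H1]. The second is given in
\cite{FW} under the restriction $k_1/k_2<2$.

\begin{lem}
  A positive function $\varphi$ satisfies the dichotomy if
  $|c_m|\asymp|m|^{-s}$ for some $s>1$, or if
  $C_1e^{-k_1|m|}\le|c_m|\le C_2e^{-k_2|m|}$ for some positive
  $C_1,C_2,k_1,k_2$.
\end{lem}

\begin{proof}
  Condition [R] holds with $L=1$ in the first case, and with any
  $L\ge k_1/k_2$ in the second.
\end{proof}

\section{The Tools}

We write $A\lesssim B$ for $A\le CB$, where $C$ is an absolute
constant unless we say otherwise.

\subsection{Arithmetic}
We may assume $0<\alpha<1$. Let $a_n$ be its partial quotients, so
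that $q_0=1$ and $q_{n+1}=a_{n+1}q_n+q_{n-1}$. Let $\norm{x}$ be the
distance from $x$ to $\Z$. Recall from \cite{Khi} that $\theta_n$ has
sign $(-1)^n$, that $q_{n+2}\ge2q_n$, and that
\begin{gather}
  q_{n+1}\le1/|\theta_n|\le q_{n+1}+q_n,\label{eq:Theta}\\
  \norm{d\alpha}\ge\frac1{2q_n}\qquad\text{for }0<|d|<q_n.
  \label{eq:Gap}
\end{gather}
Hence, among any $q_n$ consecutive integers $m$, at most $1+4q_nt$
satisfy $\norm{m\alpha}\le t$. At least one of them satisfies
$\norm{m\alpha}\le2/q_n$, as one sees by comparing $\alpha$ with
$p_n/q_n$. For integers $m$ and $p$, the identity
$mp_n-pq_n=q_n(m\alpha-p)-m\theta_n$ gives
\begin{equation}\label{eq:Det}
  q_n|m\alpha-p|+|m|/q_{n+1}\ge1\qquad\text{unless }mp_n=pq_n .
\end{equation}
Legendre's theorem on convergents and \eqref{eq:Theta} give the next
lemma.

\begin{lem}\label{lem:Legendre}
  If $q_n\le|m|<q_{n+1}$ and $\norm{m\alpha}<1/(2|m|)$, then $m=lq_n$
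  for an integer $l$, and $\norm{m\alpha}=|l\theta_n|$.
\end{lem}

Call $r\ge1$ \emph{primitive} if it is coprime to the integer nearest
to $r\alpha$, and let $\Prim$ be the set of primitive integers.
Dividing by a greatest common divisor, we see that each $m\ge1$ can be
written in exactly one way as $m=lr$ with $r\in\Prim$ and
$l\norm{r\alpha}<1/2$. We then have $\norm{m\alpha}=l\norm{r\alpha}$.

\subsection{Cohomological Equations}
Since $4\norm{x}\le|e(x)-1|\le2\pi\norm{x}$, the flow is $L^2$
conjugate to a suspension flow exactly when
\begin{equation}\label{eq:L2}
  \sum_{m\ne0}\frac{|c_m|^2}{\norm{m\alpha}^2}<\infty .
\end{equation}
A real number $\lambda$ is an eigenvalue exactly when
\begin{equation}\label{eq:Mult}
  \Psi(x+\alpha)=e(\lambda\varphi(x))\Psi(x)
\end{equation}
has a measurable solution with $|\Psi|=1$; see \cite{Kat}. Adding a
coboundary to $\varphi$ does not affect the solvability of
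\eqref{eq:Mult}. The flow is ergodic, so it is weak mixing exactly
when $0$ is its only eigenvalue.

\subsection{Analytical Estimates}
The Birkhoff sum $S_N\varphi(x)=\sum_{j=0}^{N-1}\varphi(x+j\alpha)$
has coefficients $c_mD_N(m\alpha)$, where
$D_N(t)=\sum_{j=0}^{N-1}e(jt)$. Put $\omega_N(t)=\min(N,1/\norm{t})$.
Then
\begin{equation}\label{eq:Kernel}
  |D_N(t)|\le\omega_N(t),\qquad
  \omega_{N_0}(t)^2\lesssim\frac1{N_0}\sum_{N=1}^{N_0}|D_N(t)|^2 .
\end{equation}
To check the second inequality when $N_0\norm{t}\ge1$, note that
$\sum_{N\le N_0}\sin^2\pi Nt\ge N_0/2-1/(4\norm{t})\ge N_0/4$. When
$N_0\norm{t}<1$, use $|D_N(t)|\ge2N/\pi$ for $N\le\max(1,N_0/2)$.

We need two classical inequalities \cite[Chapters XII and XV]{Zyg}.
Paley's inequality says that, for distinct integers $r_1,r_2,\dots$
taken in any order,
\begin{equation}\label{eq:Paley}
  \Bigl\|\sum_jb_je(r_jx)\Bigr\|_4^4\lesssim\sum_jj^2|b_j|^4 .
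\end{equation}
For a trigonometric polynomial $g$ with positive frequencies, and for
$M=1,2,4,\dots$, let $g_M$ be the part of $g$ with frequencies in
$[M,2M)$. The Littlewood--Paley inequality says that
\begin{equation}\label{eq:LP}
  \|g\|_4^4\lesssim\Bigl\|\sum_M|g_M|^2\Bigr\|_2^2 .
\end{equation}

\begin{lem}\label{lem:F}
  Let $\varphi\in H^1$. Then $F_m$ is $C^1$, $\|F_m'\|_\infty\to0$,
  and $\sum m^2\|F_m\|_2^2<\infty$. The sequence
  $\epsilon_n=q_n\|F_{q_n}'\|_\infty$ is square summable. Moreover,
  \begin{equation}\label{eq:Parts}
    |k|\,|J_m(t,k)|\le|t|\,\|F_m'\|_\infty .
  \end{equation}
\end{lem}

\begin{proof}
  Put $b_m=|mc_m|$. We have
  $m^2\|F_m\|_2^2\le\sum_{l\ne0}l^{-4}b_{lm}^2$, which is summable in
  $m$. By the Cauchy--Schwarz inequality,
  \[
    m^2\|F_m'\|_\infty^2
    \le\Bigl(\sum_{l\ne0}\frac{b_{lm}}{|l|}\Bigr)^2
    \lesssim\sum_{l\ne0}|l|^{-1/2}b_{lm}^2 .
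  \]
  This gives the first two claims, and also
  \[
    \sum_n\epsilon_n^2\lesssim\sum_{m\ne0}b_m^2
    \sum_{n:\,q_n\le|m|}(q_n/|m|)^{1/2}\lesssim\sum_m b_m^2 .
  \]
  Integration by parts gives \eqref{eq:Parts}.
\end{proof}

\section{The Structure of the Proof}

Theorem \ref{thm:Regular} amounts to the following statement, which we
prove in Section \ref{sec:Regular}.

\begin{prop}\label{prop:WM}
  Let $\varphi$ be as in Theorem \ref{thm:Regular}. If the series
  \eqref{eq:L2} diverges, then $\flow$ is weak mixing.
\end{prop}

Section \ref{sec:General} is independent of Section \ref{sec:Regular}.
There we prove Theorem \ref{thm:Eigen}, and then use it to turn a
failure of [N] into an eigenvalue.

\begin{prop}\label{prop:Angle}
  Let $\varphi\in H^1$ be positive. Suppose that $m_j\to\infty$,
  $t_j\in\R$ and $h_j\in\Z$ satisfy $\|t_jF_{m_j}\|_2\ge1$ and
  $|J_{m_j}(t_j,h_j)|\to1$. After passing to a subsequence and
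  changing the sign of some pairs $(t_j,h_j)$, there are an irrational
  $\alpha$, indices $n_j$ with $q_{n_j}=m_j$, and an eigenvalue
  $\lambda>0$ of $\flow$, such that
  \begin{equation}\label{eq:Tuned}
    |\lambda/\theta_{n_j}-t_j|\,\|F_{m_j}\|_2\le2^{-j}
    \qquad(j\ge1).
  \end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:Exact}]
  Assume [N], and let $\lambda\ne0$ be an eigenvalue. Take $k_n$ from
  Theorem \ref{thm:Eigen}, and put
  \[
    U_n(y)=e\bigl(\lambda F_{q_n}(y)/\theta_n-k_ny\bigr),\qquad
    s_n=\|\lambda F_{q_n}/\theta_n\|_2 .
  \]
  As $|\int U_n|\to1$, condition [N] forces $s_n<1$ for large $n$. For
  any $U$ of modulus one, $2(1-|\int U|)=\min_{|z|=1}\|U-z\|_2^2$.
  Hence $1-|\int U^b|\le b^2(1-|\int U|)$ for integers $b\ge1$. If $n$
  is large and $s_n>0$, we take $b=\lceil1/s_n\rceil\le2/s_n$ and
  apply [N] to $U_n^b$. We get $\kappa s_n^2\le4(1-|\int U_n|)$, so
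  that $\sum s_n^2<\infty$. By Lemma \ref{lem:Legendre},
  \[
    \sum_{m\ne0}\frac{|c_m|^2}{\norm{m\alpha}^2}\le
    4\sum_m m^2|c_m|^2+
    4\pi^2\sum_{n\ge0}\frac{\|F_{q_n}\|_2^2}{\theta_n^2}<\infty .
  \]

  If [N] fails, Proposition \ref{prop:Angle} provides an angle for
  which the flow is not weak mixing. By \eqref{eq:Tuned},
  \[
    \sum_{|m|\ge m_j}\frac{|c_m|^2}{\norm{m\alpha}^2}\ge
    \sum_{l\ne0}\frac{|c_{lm_j}|^2}{l^2\theta_{n_j}^2}
    =\frac{4\pi^2\|F_{m_j}\|_2^2}{\theta_{n_j}^2}
    \ge\frac{\pi^2}{\lambda^2}
  \]
  for every $j$. So \eqref{eq:L2} fails as well.
\end{proof}

\section{Preliminary Reductions}

Our first reduction discards the frequencies with $\norm{m\alpha}$
large. In return it gives information on the Birkhoff sums at all
times. The estimate behind it is essentially that of Lema\'nczyk and
Mauduit \cite{LM}. Let
\[
  B_n=\Bigl\{m\ne0:\norm{m\alpha}<\frac1{2q_n}\Bigr\},\qquad
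  \varphi^{(n)}(x)=\sum_{m\in B_n}c_me(mx).
\]
By \eqref{eq:Gap}, every $m\in B_n$ has $|m|\ge q_n$.

\begin{lem}\label{lem:First}
  If $c_m=o(1/|m|)$ and $\lambda$ is an eigenvalue, then
  \[
    \lim_{n\to\infty}\ \inf_{N\ge1}
    \Bigl|\int e\bigl(\lambda S_N\varphi^{(n)}\bigr)\Bigr|=1 .
  \]
\end{lem}

\begin{proof}
  Given $N$, choose $N'\in[N,N+q_n)$ with $\norm{N'\alpha}\le2/q_n$.
  By continuity of translations in $L^1$, the function
  $e(\lambda S_{N'}\varphi)=\Psi(\cdot+N'\alpha)/\Psi$ tends to $1$ in
  $L^1$ as $n\to\infty$, uniformly in $N$. So it is enough to show
  that $S_{N'}\varphi-N'c_0-S_N\varphi^{(n)}$ tends to $0$ in $L^2$,
  uniformly in $N$.

  The $m$-th coefficient of this function has modulus at most
  $q_n|c_m|$ if $m\in B_n$. For other $m\neq 0$ the modulus is
  $\lesssim|c_m|\min(1,|m|/q_n)/\norm{m\alpha}$. The square of the
  norm is therefore at most a constant times
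  \[
    \sum_{m\ge1}|c_m|^2\min(1,m/q_n)^2\,\omega_{2q_n}(m\alpha)^2 .
  \]
  By \eqref{eq:Gap}, the sum of $\omega_{2q_n}(m\alpha)^2$ over $q_n$
  consecutive integers is $\lesssim q_n^2$. Fix $M$, put
  $\delta=\sup_{m\ge M}|mc_m|$, and let $q_n>M$. The range
  $M\le m<q_n$ contributes $\lesssim\delta^2$. For $j\ge1$ the range
  $jq_n\le m<(j+1)q_n$ contributes $\lesssim\delta^2/j^2$. Each term
  with $m<M$ tends to $0$ as $n\to\infty$. Since $\delta$ can be made
  arbitrarily small, the lemma follows.
\end{proof}

The second reduction concerns $\varphi\in H^1$. For $n\ge1$ put
\[
  \psi_n(x)=F_{q_n}(q_nx)/\theta_n,\qquad
  \phi_n(x)=\psi_n(x+\alpha)-\psi_n(x).
\]
With $\epsilon_n$ as in Lemma \ref{lem:F}, we have
\begin{equation}\label{eq:Blocks}
  \|\phi_n\|_\infty\le\epsilon_n/q_n,\qquad
  \|\psi_n'\|_\infty\le2\epsilon_nq_{n+1}.
\end{equation}

\begin{lem}\label{lem:Second}
  If $\varphi\in H^1$, then $\varphi-c_0-\sum_{n\ge1}\phi_n$ is the
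  coboundary of a real function in $L^2$.
\end{lem}

\begin{proof}
  The series converges uniformly by \eqref{eq:Blocks}. The formal
  solution of the cohomological equation has coefficients
  $c_m\gamma_m$ for $m\neq0$, where
  \[
    \gamma_m=\frac1{e(m\alpha)-1}
    -\sum_{j\ge1:\ q_j\mid m}\frac{q_j}{2\pi i\,m\theta_j}.
  \]
  It suffices to show that $|\gamma_m|\lesssim|m|$ when
  $q_n\le|m|<q_{n+1}$ and $n\ge2$. The terms with $j<n$ contribute at
  most $\sum_{j<n}q_jq_{j+1}/|m|\lesssim|m|$. If $q_n\nmid m$, the
  first term is $\lesssim|m|$ by Lemma \ref{lem:Legendre}. If
  $q_n\mid m$, put $t=m\theta_n/q_n$, so that $|t|\le1/2$. The first
  term and the term $j=n$ then combine to $1/(e(t)-1)-1/(2\pi it)$,
  which is bounded.
\end{proof}

\section{Regular Decay Case}\label{sec:Regular}

An eigenvalue $\lambda$ forces the sums $S_N\varphi^{(n)}$ to lie near
a coset of $\lambda^{-1}\Z$. If such a sum has small variance, the
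variance must then come from a set of small measure. We exclude this
by testing against the primitive frequencies, with the duality
argument familiar from lacunary series.

\subsection{The Fourth Moment of the Primitive Part}

\begin{lem}\label{lem:Fourth}
  Let $g\in L^2$ have all its frequencies in $\Prim$, and suppose that
  $|\hat g(r)|\le\delta/(r\norm{r\alpha})$ for $r\in\Prim$. Then
  $\|g\|_4\lesssim\|g\|_2+\delta$.
\end{lem}

\begin{proof}
  We may assume that $g$ is a trigonometric polynomial. We may also
  assume $\hat g\ge0$, since replacing the coefficients by their
  moduli does not decrease $\|g\|_4$. Let $A_M(d)\ge0$ be the $d$-th
  coefficient of $|g_M|^2$. It is even in $d$ and vanishes for
  $d\ge M$, and $\sum_MA_M(0)=\|g\|_2^2$. By \eqref{eq:LP} it is
  enough to prove
  \begin{equation}\label{eq:Goal}
    \sum_{d\ge1}\Bigl(\sum_{M>d}A_M(d)\Bigr)^2
    \lesssim\delta^2\|g\|_2^2 .
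  \end{equation}

  Call an integer $h\in[1,4M]$ \emph{admissible} for $M$ if the
  elements of $\Prim\cap[M,2M)$ have these two properties.
  \begin{itemize}
  \item[(a)] Of any two distinct elements at distance less than $h$,
    at least one satisfies $\norm{r\alpha}\ge1/(4h)$.
  \item[(b)] For $t\ge1/(4h)$, any $2h$ consecutive integers include
    at most $18ht$ elements with $\norm{r\alpha}\le t$.
  \end{itemize}
  We claim that for admissible $h$,
  \begin{equation}\label{eq:Local}
    \sum_{1\le d<h}A_M(d)^2\lesssim\delta^2\,\frac hM\,\|g_M\|_2^2 .
  \end{equation}
  Let $u_i$ be the part of $g_M$ with frequencies in $[ih,(i+2)h)$.
  Let $v_i$ be the part of $u_i$ with $\norm{r\alpha}\ge1/(4h)$. By
  (a), for $1\le d<h$ the number $A_M(d)$ is at most the $d$-th
  coefficient of $\sum_i(u_i\bar v_i+v_i\bar u_i)$. Order the
  frequencies of $v_i$ by increasing $\norm{r\alpha}$. By (b), the
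  $j$-th one has $\norm{r\alpha}\ge j/(18h)$, so its coefficient is at
  most $18\delta h/(Mj)$. Thus $\|v_i\|_2\lesssim\delta h/M$, and
  \eqref{eq:Paley} gives $\|v_i\|_4^2\lesssim(\delta h/M)\|v_i\|_2$.
  By (b) again, $u_i-v_i$ has at most four terms. Therefore
  \[
    \|u_iv_i\|_2\le\|v_i\|_4^2+\|u_i-v_i\|_\infty\|v_i\|_2
    \lesssim\frac{\delta h}{M}\|u_i\|_2 .
  \]
  The number of nonzero $u_i$ is $\lesssim M/h$, and
  $\sum\|u_i\|_2^2\le2\|g_M\|_2^2$. Summing over $i$ with the
  Cauchy--Schwarz inequality proves \eqref{eq:Local}.

  Now let $1\le d<M$, with $q_n\le d<q_{n+1}$, and define
  \[
    h(d,M)=\begin{cases}
      2d&\text{if }4M\le q_{n+1},\\
      q_{n+1}&\text{if }4M>q_{n+1}.
    \end{cases}
  \]
  This number $h$ exceeds $d$, and we check that it is admissible. In
  the first case, every $r\in\Prim\cap[M,2M)$ differs from $q_n$, so
  \eqref{eq:Det} gives $\norm{r\alpha}\ge1/(2q_n)$. This proves (a).
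  It also shows that the count in (b) vanishes unless $t\ge1/(2q_n)$,
  and then the count is at most $(2h/q_n+1)(1+4q_nt)\le18ht$. In the
  second case, (a) follows from \eqref{eq:Gap}, and the count in (b)
  is at most $2(1+4ht)\le16ht$.

  For $s\ge0$ let $E(M,s)$ be the set of $d\in[1,M)$ with
  $2^{-s-1}<h(d,M)/(4M)\le2^{-s}$. Applying \eqref{eq:Local} with the
  largest value of $h(d,M)$ on this set, we find
  \[
    \sum_{d\in E(M,s)}A_M(d)^2\lesssim2^{-s}\delta^2\|g_M\|_2^2 .
  \]
  For fixed $d$ the function $h(d,\cdot)$ takes at most two values.
  So, for fixed $d$ and $s$, at most two $M$ have $d\in E(M,s)$. By
  the triangle inequality, the square root of the left side of
  \eqref{eq:Goal} is at most
  \[
    \sum_{s\ge0}\Bigl(2\sum_M\sum_{d\in E(M,s)}A_M(d)^2\Bigr)^{1/2}
    \lesssim\delta\|g\|_2 .\qedhere
  \]
\end{proof}

\subsection{Proof of Weak Mixing}
We prove Proposition \ref{prop:WM}. Suppose that the series
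\eqref{eq:L2} diverges and that $\lambda\ne0$ is an eigenvalue. Fix
$\epsilon>0$. In what follows $n$ is large, and $o(1)$ refers to
$n\to\infty$.

The part of \eqref{eq:L2} indexed by $B_n$ still diverges, because
$\varphi\in L^2$. By \eqref{eq:Kernel}, the norms
$\|S_N\varphi^{(n)}\|_2$ are unbounded in $N$. Let $N_0$ be the first
time at which they reach $\epsilon$. Since
$\|\varphi^{(n)}\|_2<\epsilon$ for large $n$, we have
$\|S_N\varphi^{(n)}\|_2\le2\epsilon$ for all $N\le N_0$.

Let $\Prim_l=\{r\in\Prim:l\norm{r\alpha}<1/(2q_n)\}$. The sets
$l\Prim_l$ partition the positive part of $B_n$, and $r\ge q_n$ for
$r\in\Prim_l$. For fixed $r$, the values of $l$ with $r\in\Prim_l$
form an initial segment, on which $\omega_{N_0}(lr\alpha)$ is
nonincreasing. So \eqref{eq:Kernel} and [R] give
\[
  \epsilon^2\le\sum_{m\in B_n}|c_m|^2\omega_{N_0}(m\alpha)^2
  \le2(1+K)\sum_{l=1}^L\sum_{r\in\Prim_l}
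  |c_{lr}|^2\omega_{N_0}(lr\alpha)^2 .
\]
By the second inequality in \eqref{eq:Kernel}, there are $l\le L$ and
$N\le N_0$ for which
\[
  Y(x)=\sum_{r\in\Prim_l}c_{lr}D_N(lr\alpha)e(lrx)
\]
satisfies $\|Y\|_2\ge c\epsilon$. Here $c>0$ depends only on $K$ and
$L$. We have $Y(x)=g(lx)$, where $g$ satisfies the hypotheses of Lemma
\ref{lem:Fourth} with $\delta=\sup_{m\ge q_n}|mc_m|=o(1)$. Hence
$\|Y\|_4\lesssim\|Y\|_2$ for large $n$.

Put $X=S_N\varphi^{(n)}$, a real function. By Lemma \ref{lem:First}
there is a real constant $b$, with $|\lambda b|\le1/2$, such that
$\|e(\lambda(X-b))-1\|_2=o(1)$. Rounding to the nearest integer, we
write
\[
  X-b=Z+W,\qquad\lambda Z\text{ integer valued},\qquad\|W\|_2=o(1).
\]
Pointwise we have $|\lambda b|=\norm{\lambda b}\le|\lambda X|+|\lambda
W|$. So $|b|\le2\epsilon+o(1)$, and $\|Z\|_2\le5\epsilon$. As
$\lambda Z$ takes integer values, $|\lambda Z|^{4/3}\le|\lambda Z|^2$.
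Thus $\|Z\|_{4/3}\le|\lambda|^{1/2}(5\epsilon)^{3/2}$. Since $Y$ is a
part of the Fourier series of $X$ and has mean zero,
\[
  \|Y\|_2^2=\int(X-b)\overline{Y}
  \le\|Z\|_{4/3}\|Y\|_4+\|W\|_2\|Y\|_2 .
\]
Dividing by $\|Y\|_2$ and letting $n\to\infty$, we obtain
$c\epsilon\lesssim|\lambda|^{1/2}\epsilon^{3/2}$. This is false for
small $\epsilon$. Proposition \ref{prop:WM} and Theorem
\ref{thm:Regular} are proved. \qed

\section{General $H^1$ Case}\label{sec:General}

Throughout this section $\varphi\in H^1$.

\subsection{Comparison with Independent Variables}
Given $\lambda\in\R$ and integers $k_n$, define
\[
  v_n(x)=\lambda\psi_n(x)-k_nq_nx\quad(x\in\R),\qquad
  \eta_n=\|v_n'\|_\infty/q_{n+1}.
\]
The function $e(v_n)$ has period $1/q_n$ and mean
$\rho_n=J_{q_n}(\lambda/\theta_n,k_n)$. By \eqref{eq:Blocks} and
\eqref{eq:Theta},
\begin{equation}\label{eq:Eta}
  \eta_n\le2|\lambda|\epsilon_n+2q_n|k_n\theta_n| .
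\end{equation}

\begin{lem}\label{lem:Indep}
  For $1\le a\le b$,
  \[
    \Bigl|\int_0^1e\Bigl(\sum_{n=a}^bv_n\Bigr)
    -\prod_{n=a}^b\rho_n\Bigr|
    \lesssim\Bigl(\sum_{n=a}^b\eta_n^2\Bigr)^{1/2}.
  \]
\end{lem}

\begin{proof}
  Let $\xi_0,\xi_1,\dots$ be independent and uniform on $[-1/2,1/2]$,
  and let $\mathcal F_n$ be generated by $\xi_0,\dots,\xi_n$. Put
  $x_n=\sum_{j=0}^n\xi_j/q_j$ and $x=\lim x_n$. Then $x$ is uniform
  modulo $1$, and $|x-x_n|\lesssim1/q_{n+1}$. Conditionally on
  $\mathcal F_{n-1}$, both $x_n$ and $x$ are uniform modulo $1/q_n$.
  Successive conditioning gives
  $\E\,e(\sum_a^bv_n(x_n))=\prod_a^b\rho_n$. So, with
  $\Delta_n=v_n(x)-v_n(x_n)$, it suffices to show that
  $\E(\sum_a^b\Delta_n)^2\lesssim\sum_a^b\eta_n^2$.

  Clearly $|\Delta_n|\lesssim\eta_n$. Also
  $\E(\Delta_n\mid\mathcal F_{n-1})=0$, because each of $\psi_n(x)$,
  $\psi_n(x_n)$ and $x-x_n$ has conditional mean zero. For $j<n$, the
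  variable $\Delta_j$ differs by $\lesssim\eta_jq_{j+1}/q_n$ from
  $v_j(x_{n-1})-v_j(x_j)$, which is $\mathcal F_{n-1}$-measurable.
  Therefore
  \[
    |\E\,\Delta_j\Delta_n|\lesssim\eta_j\eta_n\,q_{j+1}/q_n
    \lesssim2^{-(n-j)/2}(\eta_j^2+\eta_n^2).
  \]
  Summing over $j$ and $n$ completes the proof.
\end{proof}

\subsection{Proof of the Eigenvalue Criterion}
We prove Theorem \ref{thm:Eigen}. In this subsection constants may
depend on $\lambda$. By Lemma \ref{lem:Second}, $\lambda$ is an
eigenvalue if and only if some measurable $\Psi$ of modulus one solves
\begin{equation}\label{eq:Reduced}
  \Psi(x+\alpha)=
  e\Bigl(\lambda c_0+\lambda\sum_{n\ge1}\phi_n(x)\Bigr)\Psi(x).
\end{equation}

Suppose first that $\sum(1-|\rho_n|)<\infty$. By \eqref{eq:Parts},
$|k_n\theta_n|\lesssim\epsilon_n/q_n$ for large $n$. So
$\sum|k_n\theta_n|<\infty$, and $\sum\eta_n^2<\infty$ by
\eqref{eq:Eta}. Choose $z_n$ of modulus one with $z_n\rho_n=|\rho_n|$,
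and put $P_b=\prod_{n=1}^bz_ne(v_n)$. By Lemma \ref{lem:Indep},
$\int P_b\overline{P_a}\to1$ as $a,b\to\infty$. Hence $P_b$ converges
in $L^2$ to a function $P$ of modulus one, and
\[
  P(x+\alpha)=
  e\Bigl(\lambda\sum\phi_n(x)-\sum k_n\theta_n\Bigr)P(x).
\]
If $\lambda c_0+\sum k_n\theta_n\equiv k\alpha\pmod1$ with $k\in\Z$,
then $\Psi(x)=e(kx)P(x)$ solves \eqref{eq:Reduced}.

Conversely, let $\Psi$ solve \eqref{eq:Reduced}, and put
$\Psi_n=\Psi\,e(-\lambda\sum_{j<n}\psi_j)$. We show that $\Psi_n$ is
close to a multiple of a single character. We have
\[
  \Psi_n(x+\alpha)=
  e\Bigl(\lambda c_0+\lambda\sum_{j\ge n}\phi_j(x)\Bigr)\Psi_n(x).
\]
Put $\epsilon_n'=q_n\sum_{j\ge n}\epsilon_j/q_j$. This sequence is
square summable, since $q_n/q_j\lesssim2^{-(j-n)/2}$. Parseval's
identity and \eqref{eq:Blocks} give
\begin{equation}\label{eq:Concentrate}
  \sum_{d\in\Z}|\hat\Psi_n(d)|^2\,\norm{d\alpha-\lambda c_0}^2
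  \lesssim(\epsilon_n'/q_n)^2 .
\end{equation}
By \eqref{eq:Blocks}, the derivative of $\sum_{j<n}\psi_j$ is
uniformly $o(q_n)$. The same is then true of the derivative of
$G\,e(-\lambda\sum_{j<n}\psi_j)$, for any fixed trigonometric
polynomial $G$. Approximating $\Psi$ by $G$ in $L^2$, we get
$\sum_{|d|>q_n/8}|\hat\Psi_n(d)|^2\to0$. Together with
\eqref{eq:Concentrate}, this shows that the sum of $|\hat\Psi_n(d)|^2$
over the set
\[
  \bigl\{d:\ |d|\le q_n/8,\
  \norm{d\alpha-\lambda c_0}\le1/(8q_n)\bigr\}
\]
tends to $1$. By \eqref{eq:Gap} the set has at most one element. So,
for $n\ge n_0$, it has exactly one element $d_n$, and
\[
  |\hat\Psi_n(d_n)|\to1,\qquad
  \norm{d_n\alpha-\lambda c_0}\lesssim\epsilon_n'/q_n .
\]

The integer $m=d_n-d_{n+1}$ satisfies $|m|\le q_{n+1}/4$ and
$\norm{m\alpha}\le1/(4q_n)$. By \eqref{eq:Det} there is an integer
$k_n$ with
\[
  m=k_nq_n,\qquad
  |k_n\theta_n|=\norm{m\alpha}
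  \lesssim(\epsilon_n'+\epsilon_{n+1}')/q_n .
\]
Put $k_n=0$ for $n<n_0$. Then $\sum\eta_n^2<\infty$ by \eqref{eq:Eta}.
For $n_0\le a\le b$,
\[
  e\Bigl(\sum_{n=a}^bv_n(x)\Bigr)=\Psi_a(x)e(-d_ax)\cdot
  \overline{\Psi_{b+1}(x)e(-d_{b+1}x)} .
\]
When $a$ is large, both factors are close in $L^2$ to constants of
modulus one. Lemma \ref{lem:Indep} therefore gives an $a$ such that
$\prod_{n=a}^b|\rho_n|\ge1/2$ for all $b\geq a$. This proves the first
condition in \eqref{eq:Criterion}. For the second, let $b\to\infty$ in
\[
  d_{b+1}\alpha+\sum_{n\le b}k_n\theta_n\equiv d_{n_0}\alpha\pmod1 ,
\]
and recall that $d_{b+1}\alpha\to\lambda c_0$ modulo $1$. \qed

\subsection{Construction of the Angle}
To prove Proposition \ref{prop:Angle} we must make the $m_j$
denominators of $\alpha$, while keeping the contribution of all other
denominators summable. Write
\[
  \sigma_q=\|F_q\|_2,\qquad
  \tau(Q)^2=\frac1Q+\sum_{q\ge Q}q^2\sigma_q^2 .
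\]
By Lemma \ref{lem:F}, $\tau(Q)$ decreases to $0$. The \emph{interval
of a word} $a_1,\dots,a_s$ is the closure of the set of irrationals in
$(0,1)$ whose partial quotients begin with that word. Its length lies
between $1/(2q_s^2)$ and $1/q_s^2$.

\begin{lem}\label{lem:Denominator}
  Fix a word $a_1,\dots,a_s$ with $s\geq1$. For every sufficiently
  large $m$ it extends to a word $a_1,\dots,a_n$ with $q_n=m$ and
  \[
    \sum_{s\le i<n}\sigma_{q_i}^2q_{i+1}^2\lesssim\tau(q_s)^2 .
  \]
\end{lem}

\begin{proof}
  Let $I$ be the interval of the word, and let $Q=q_s$. For $q\ge Q$
  put $x_q=\sigma_q(q/Q)^{1/4}/(C_0\tau(Q))$. Say that $\beta\in I$ is
  \emph{bad for $q$} if $|q\beta-a|<x_q$ for some reduced fraction
  $a/q\in I$. The number $\nu_q$ of these fractions satisfies
  $\nu_q\le2q/Q$. Also $\sum_{q\le M}\nu_q\le2M^2/Q^2$ for $M\ge Q$,
  since distinct fractions with denominators at most $M$ are at least
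  $M^{-2}$ apart. Summing over dyadic ranges gives
  $\sum_{q\ge Q}\nu_q^2q^{-7/2}\lesssim Q^{-7/2}$. By the
  Cauchy--Schwarz inequality, the bad points have total measure at
  most
  \[
    \sum_{q\ge Q}\frac{2\nu_qx_q}{q}\le\frac{2}{C_0Q^{1/4}}
    \Bigl(\sum_{q\ge Q}\nu_q^2q^{-7/2}\Bigr)^{1/2}
    \lesssim\frac1{C_0Q^2}.
  \]
  We fix the absolute constant $C_0$ so that this measure is at most
  $|I|/2$.

  Let $\mu_m$ be the uniform probability measure on the reduced
  fractions in $\T$ with denominator $m$. M\"obius inversion and the
  divisor bound give $|\mu_m(A)-|A||\lesssim m^{-9/10}$ for every arc
  $A$. If $1\le q<m$, multiplication by $q$ carries $\mu_m$ to
  $\mu_{m'}$, where $m'=m/\gcd(m,q)>1$. The set $\{\norm{\beta}<x\}$
  is $\mu_{m'}$-null unless $x>1/m'$. It follows that
  \[
    \mu_m\{\beta:\norm{q\beta}<x\}\lesssim x^{9/10}
    \qquad(1\le q<m,\ x\ge0).
  \]
  The sequence $q^{3/4}x_q$ is square summable, so H\"older's
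  inequality gives $\sum x_q^{9/10}<\infty$. Hence there is a $Q'$,
  independent of $m$, such that the points that are bad for some
  $q\in(Q',m)$ have $\mu_m$-measure at most $|I|/4$. The points of $I$
  that are bad for no $q\in[Q,Q']$ form a finite union of intervals,
  of total length at least $|I|/2$. So for large $m$ there is a
  reduced fraction $p/m$, interior to $I$, that is bad for no
  $q\in[Q,m)$.

  The expansion $a_1,\dots,a_n$ of $p/m$ extends the given word. For
  $s\le i<n$ its convergent $p_i/q_i$ lies in $I$, so
  $x_{q_i}\le|q_ip/m-p_i|\le1/q_{i+1}$. That is,
  $\sigma_{q_i}q_{i+1}\le C_0\tau(Q)(Q/q_i)^{1/4}$. We square and sum
  over $i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Angle}]
  Along the given sequence of triples $(m,t,h)$, Lemma \ref{lem:F}
  shows that
  \[
    m\sigma_m\to0,\qquad|t|/m\to\infty,\qquad h/t\to0 .
  \]
  We select triples one at a time, and call the $j$-th selected triple
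  $(m_j,t_j,h_j)$. At the same time we build successive extensions
  $a_1,\dots,a_{n_j+1}$ of a word, with intervals $I_j$ and with
  $q_{n_j}=m_j$. Put
  \[
    \vartheta_i(\beta)=m_i\beta-p_{n_i},\qquad
    \Lambda_j(\beta)=\frac1{c_0}
    \Bigl(1-\sum_{i=1}^jh_i\vartheta_i(\beta)\Bigr).
  \]
  By \eqref{eq:Theta}, $\vartheta_i$ does not vanish on $I_i$. We
  require that, everywhere on $I_j$,
  \begin{equation}\label{eq:Induction}
    \tfrac12<c_0\Lambda_j<2,\qquad
    |\Lambda_j/\vartheta_i-t_i|\,\sigma_{m_i}<2^{-i}
    \quad(1\le i\le j).
  \end{equation}
  For $j=0$ we take the word $a_1=1$.

  Suppose that stage $j-1$ is complete. Take a triple $(m,t,h)$ far
  along the sequence, and use Lemma \ref{lem:Denominator} to extend
  the word until $q_n=m$. Replacing $(t,h)$ by $(-t,-h)$ does not
  change $|J_m(t,h)|$, so we may assume that $t$ has sign $(-1)^n$.
  Let $\Lambda$ be the value of the affine function $\Lambda_{j-1}$ at
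  $p_n/m$, and let $\Lambda'$ be its slope. If we select this triple,
  with $n_j=n$, then
  \[
    \frac{\Lambda_j}{\vartheta_j}-t
    =\Lambda\Bigl(\frac1{\vartheta_j}-u\Bigr),\qquad
    \text{where }u=\frac{t+h/c_0-\Lambda'/m}{\Lambda}.
  \]
  Here $u=(1+o(1))t/\Lambda$. So $u$ has sign $(-1)^n$, and we can
  choose $a_{n+1}\ge1$ with $q_{n+1}\le|u|\le q_{n+1}+m$. This defines
  $I_j$. By \eqref{eq:Theta}, $|1/\vartheta_j-u|\le m$ on $I_j$.
  Consequently both $|\Lambda_j/\vartheta_j-t|\sigma_m$ and
  $c_0|\Lambda_j-\Lambda_{j-1}|=|h\vartheta_j|$ tend to $0$, uniformly
  on $I_j$, as the triple moves along the sequence. The inequalities
  of stage $j-1$ are strict on the compact set $I_{j-1}$. So
  \eqref{eq:Induction} holds if the triple is far enough along. We
  also arrange that $\sup_{I_j}|h\vartheta_j|$, $1-|J_m(t,h)|$ and
  $\tau(m)^2$ are at most $2^{-j}$. This completes stage $j$.

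  The infinite word defines an irrational $\alpha$, with
  $\theta_{n_j}=\vartheta_j(\alpha)$. The limit
  $\lambda=\lim\Lambda_j(\alpha)$ exists, is positive, and satisfies
  \eqref{eq:Tuned}. Put $k_{n_j}=h_j$, and $k_n=0$ for all other $n$.
  Then $\lambda c_0+\sum k_n\theta_n=1$. By \eqref{eq:Tuned},
  $1-|\rho_{n_j}|\le(1+2\pi)2^{-j}$. For the other $n$, the inequality
  $1-\cos x\le x^2/2$ gives
  \[
    1-|\rho_n|\le2\pi^2\lambda^2\sigma_{q_n}^2/\theta_n^2
    \le8\pi^2\lambda^2\sigma_{q_n}^2q_{n+1}^2 .
  \]
  This is summable, by Lemma \ref{lem:Denominator} and the bound on
  $\tau(m_j)$. By Theorem \ref{thm:Eigen}, $\lambda$ is an eigenvalue.
\end{proof}

\section{Sharpness of the Hypotheses}

We prove the three parts of Theorem \ref{thm:Sharp} in turn.

\subsection{Unbounded Constants}
As in \cite{FKW}, mixed spectrum will come from widely separated
blocks of coefficients. Choose $m_j$ with $m_{j+1}>jm_j$, and with
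$C_m\ge j$ for all $m\ge m_j$. Let $c_0=3$. Let $c_m=2^{-jm_j}$ if
$m_j\le|m|\le jm_j$, and $c_m=2^{-|m|}$ for all other $m\ne0$. Then
$\varphi$ is positive and analytic, and $c_m$ is nonincreasing for
$m\ge1$. The ratio $\sum_{l\ge2}c_{lm}^2/c_m^2$ is at most $j$ on the
$j$-th block, and at most $1$ outside the blocks. So it is at most
$C_m$ for $m\ge m_1$.

Let $t_j=4\cdot2^{jm_j}$. In $L^2(0,1)$ we have
\[
  t_jF_{m_j}(y)\longrightarrow
  4\sum_{l\ne0}\frac{e(ly)}{2\pi il}=2-4y ,
\]
and the limit has norm greater than $1$. Proposition \ref{prop:Angle}
applies with $h_j=-4$. It gives an angle $\alpha$ and an eigenvalue
$\lambda_0>0$ such that, along a subsequence,
$\lambda_0F_{m_j}/\theta_{n_j}\to\pm(2-4y)$ in $L^2$. If $\lambda$ is
any eigenvalue, Theorem \ref{thm:Eigen} now yields
\[
  \sup_{k\in\Z}
  \Bigl|\int_0^1e\bigl((4\lambda/\lambda_0-k)y\bigr)dy\Bigr|=1 .
\]
Thus $4\lambda/\lambda_0\in\Z$. If the spectrum were discrete, the map
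at time $4/\lambda_0$ would be the identity almost everywhere. This is
impossible, because the flow has no periodic orbit. So the spectrum is
mixed.

\subsection{Coefficients of Order $1/m$}
Let $\varphi=1+\mathbf 1_{[0,1/2)}$. For $m\neq0$ we have
$|c_m|=1/(\pi|m|)$ if $m$ is odd, and $c_m=0$ if $m$ is even. So [R]
holds with $K=L=1$. Since $\varphi$ is integer valued, $1$ is an
eigenvalue for every $\alpha$. Infinitely many $q_n$ are odd, and for
these $|c_{q_n}|/\norm{q_n\alpha}\ge1/\pi$. So \eqref{eq:L2} fails for
every $\alpha$.

\subsection{H\"older Roofs}
Let $\alpha=(\sqrt5-1)/2$, so that the $q_n$ are the Fibonacci
numbers, and let $R_j=4^{9j}$. The Fibonacci sequence is purely
periodic modulo $R_j!$. So we can choose $n_j\ge j^2$ with
$(q_{n_j},q_{n_j-1})\equiv(1,0)$ modulo $R_j!$, in such a way that the
sets
\[
  A_j=\{q_{n_j}+vq_{n_j-1}:0\le v<4^j\}
\]
are disjoint. Every proper divisor of $m\in A_j$ is at most $m/R_j$.
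Put
\[
  \psi(x)=\sum_{j\ge1}2^{-j}\sum_{|m|\in A_j}e(mx).
\]
The $j$-th term has $L^2$ norm $\sqrt2$. Its $L^1$ norm is
$\lesssim j2^{-j}$, by the usual bound for the Dirichlet kernel. So
$\psi\in L^1\setminus L^2$. The coboundary
$\psi(x+\alpha/2)-\psi(x-\alpha/2)$ has coefficients $ib_m$, with
$b_m$ real. For $m\in A_j$ we have $m\le4^jq_{n_j}$ and
$\norm{m\alpha}\le4^j/q_{n_j}$, whence $m|b_m|\lesssim8^j$. For
$d\ge1$ define
\[
  b_d'=\sum_{l\ge2}l^{2/3}|b_{ld}|,\qquad
  c_d=b_d'+ib_d,\qquad c_{-d}=\overline{c_d}.
\]
The numbers $w_d=|b_d|+b_d'$ satisfy $w_d/2\le|c_d|\le w_d$ and
$w_{ld}\le l^{-2/3}w_d$. This gives [R] with $L=1$. For
$2/3\le\gamma<1$, the divisor bound and $n_j\ge j^2$ give
\[
  \sum_{d\ge1}d^\gamma w_d\le
  \sum_j\sum_{m\in A_j}|b_m|\,m^\gamma\,\#\{d:d\mid m\}<\infty .
\]
So $\varphi$ is H\"older continuous of every exponent less than $1$.
We choose $c_0$ large enough to make it positive.

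By \eqref{eq:Gap}, $\sum_{D\le d<2D}\norm{d\alpha}^{-2}\lesssim D^2$
for this $\alpha$. Hence
$\sum_{d\le D}d^{-4/3}\norm{d\alpha}^{-2}\lesssim D^{2/3}$, and the
triangle inequality gives
\[
  \Bigl(\sum_{d\ge1}\frac{(b_d')^2}{\norm{d\alpha}^2}\Bigr)^{1/2}
  \lesssim\sum_j\sum_{m\in A_j}|b_m|\,m^{2/3}(m/R_j)^{1/3}
  \lesssim\sum_j2^{-j}.
\]
Thus $\varphi-c_0$ is the coboundary of the sum of
$\psi(\cdot-\alpha/2)$ and a function in $L^2$. In particular the flow
is not weak mixing. Since $\psi\notin L^2$, condition \eqref{eq:L2}
fails. This proves Theorem \ref{thm:Sharp}. \qed

\section{Final Comments}

Theorem \ref{thm:Eigen} gives a necessary and sufficient condition for
weak mixing, for every roof in $H^1$ and every irrational angle. When
eigenvalues exist, it does not say whether the eigenfunctions span
$L^2$. Both discrete and mixed spectrum occur when [N] fails, by
\cite{GP} and Theorem \ref{thm:Sharp}. We have proved Theorems
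\ref{thm:Exact} and \ref{thm:Eigen} only in $H^1$, and we do not know
what form they should take for all roofs with $c_m=o(1/|m|)$.

\end{document}
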